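# The exact Slepian–Wolf region of individual sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the finite-state Slepian–Wolf rate region of any number of individual sequences, in the model introduced by Merhav. The region is given by a continuum of inequalities between rates and Lempel–Ziv complexities. For two sequences, the three known inequalities are the endpoints of this continuum and, contrary to what was previously stated, they do not suffice. They give the region within a factor 4/3 for two sequences and within a factor $e$ in general, and both constants are sharp. The exact region is attained without errors by deterministic separate encoders following a schedule of vanishing description rate. We also find the exact price of universality at equal rates, and show that without a schedule the problem contains the Shannon capacity of vertex-transitive graphs.

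## 1. Previous results and what is new

Slepian and Wolf [15] found the rates at which correlated memoryless sources can be encoded separately and decoded jointly. Fixed-rate versions for individual sequences go back to Ziv [18] and to Dueck and Wolters [8]. There is also a Kolmogorov-complexity version for a single tuple of finite strings [4].

For variable-rate finite-state coding of infinite sequences, the best previous result known to me is due to Merhav [12]. His Theorem 1 states that the rate region of a pair $(x,y)$ is

$$R_x\ge\rho(x|y),\qquad R_y\ge\rho(y|x),\qquad R_x+R_y\ge\rho(x,y),\tag{1}$$

where $\rho$ denotes asymptotic Lempel–Ziv (LZ) complexity. His encoders vary slowly in time, and each rate is a limit superior. His direct part draws a fresh random code for every block and gives vanishing distortion. He also deduces the chain rule $\rho(x,y)=\rho(y)+\rho(x|y)$. A chain rule for finite sequences followed in [13].

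The inequalities (1) are necessary, but they are not sufficient. Let $x$ be a typical sequence of fair bits. Let $y=x$, except that $y=0$ on the intervals $[T,2T]$ with $T=s!$. Then (1) admits the point $(\frac12,\frac12)$. However, the two encoders must together send $T$ bits by time $T$, and the $x$-encoder must send $T$ more by time $2T$. This forces $2R_x+R_y\ge2$. Section 6 makes this rigorous.

The gap is in [12, Appendix B]. Rates are chosen there block by block, but it is not shown that a prescribed point of (1) can bound both running averages at all large times.

This paper proves four results.

1. **The exact region** for any number $m$ of sources (Theorem 1). The converse is strictly stronger than (1), and the direct part is deterministic and error-free.
2. **The sharp comparison with (1)**, a region with curved boundary, and a counterexample to the chain rule above (Theorem 2). The block-averaged chain rules of [12, Theorem 2] and [13] are not affected.
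3. **The exact price of universality.** At equal rates, the best causal scheme with feedback loses the factor $1+\frac12+\dots+\frac1m$ (Theorem 3).
4. **Time variation cannot be removed** from deterministic separate encoders (Theorem 4).

## 2. Model and theorems

Let $z=(x^1,\dots,x^m)$ be an infinite sequence over a finite alphabet $\mathcal Z=\mathcal X_1\times\dots\times\mathcal X_m$. For $S\subseteq[m]=\{1,\dots,m\}$, write $a_S$ for the projection of a word $a$ to the sources in $S$. Write $R(S)=\sum_{i\in S}R_i$. When a block length is understood, $z[j]$ is the $j$-th block of $z$. The symbol $\log$ means $\log_2$, and $\zeta=\log|\mathcal Z|$.

The *rate* of an encoder is $\limsup_n n^{-1}(\text{number of bits it emits up to time }n)$.

### Finite-state systems

A *system with period $K$* has $m$ encoders, each with a finite state set and a finite set of binary output words. The empty word is allowed. At each time an encoder emits a word and changes state, as functions of its state and the current letter of $z$. As in [12], it may read all sources, and its tables may change at multiples of $K$.

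The system is *$\epsilon$-lossy* if the following holds on every sufficiently long window and for every nonempty $S$. The tables in force, the initial states, final states and concatenated outputs of the encoders in $S$, and the letters of $z_{S^c}$ together determine $z_S$ up to a fraction $\epsilon$ of errors.

Let $\mathcal R(z)$ be the set of $R\ge0$ with this property: for every $\epsilon>0$, some fixed state sets and output sets support, for arbitrarily large $K$, an $\epsilon$-lossy system with rates at most $R_i+\epsilon$.

For $m=2$ this is the region of [12, §§2.2–2.3], with two conventions made explicit. The slack in the rates makes the region closed and can only enlarge it. Also, $K\to\infty$ with the size of the machines fixed, as in the converse of [12]. Some such restriction is needed, since otherwise the tables could store the next $K$ letters of $z$.

To make the converse independent of these conventions, we prove it for a much larger class.

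**Definition.** An *$\epsilon$-description* of $z$ consists of a block length $k\ge1/\epsilon$, binary strings $u_{ij}$ (the output of encoder $i$ in block $j$), hints $w_j$ from a set of size at most $2^{\epsilon k}$, and fixed maps $\psi_S$. For every nonempty $S$, the estimates

$$\psi_S\big(w_j,(u_{ij})_{i\in S},z[j]_{S^c}\big)\quad\text{of}\quad z[j]_S$$

must be wrong only on a set of letters of upper density at most $\epsilon$.

Nothing is assumed about how the strings and hints are produced. An $\epsilon$-lossy system of fixed size and large period gives an $\epsilon$-description: take $k$ to be a large multiple of $K$, and let the hint list the tables and the boundary states.

### The complexity profile

Apply LZ78 incremental parsing to $a\in\mathcal Z^k$, and let $p$ be the number of complete phrases. Let $p_w$ of them have $S^c$-projection $w$. Ziv's conditional complexity [19] is

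$$C(S,a)=\sum_w p_w\log p_w .$$

Thus $C(\emptyset,a)=0$. For $S=[m]$ the projection records only the length of a phrase. Then $C$ differs from $p\log p$ by at most $p\log(ek/p)=o(k)$.

A *cost of order $k$* is a function $c(S,a)\ge0$, for $a\in\mathcal Z^k$, with $c(\emptyset,a)=0$. For $t\in[0,\infty)^m$ put

$$\Phi[c](t)=\limsup_{n\to\infty}\frac1n\sum_{j\ge1}c\big(\{i:jk\le t_in\},\,z[j]\big).$$

Let $\Phi_k$ be this function for the cost $C$ on $k$-blocks, and define

$$\Phi(t)=\lim_{k\to\infty}\Phi_k(t).$$

The limit exists by Lemma 2, and $\Phi$ is positively homogeneous. For two sources, $\Phi(1,\tau)$ counts the joint complexity up to time $\tau n$, plus the complexity of $x$ given $y$ between times $\tau n$ and $n$.

Put $\rho(S)=\Phi(\mathbf 1_S)$ and

$$\mathcal P(z)=\{R\ge0:\ R(S)\ge\rho(S)\text{ for all }S\}.$$

For $m=2$ this is the region (1).

### Results

**Theorem 1.** For every $m$ and every $z$,

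$$\boxed{\ \mathcal R(z)=\{R\ge0:\ t\cdot R\ge\Phi(t)\ \text{ for all }t\in[0,1]^m\}.\ }\tag{2}$$

More precisely:

**(a)** If for every $\epsilon>0$ there is an $\epsilon$-description with rates at most $R_i+\epsilon$, then $R$ satisfies the inequalities in (2).

Conversely, let $R$ satisfy these inequalities and let $\epsilon>0$. Rates at most $R_i+\epsilon$ are attained in each of two ways:

**(b)** by 0-lossy systems with fixed state and output sets, for all large $K$;

**(c)** for arbitrarily large $k$, by a library of $O(k^{m+1})$ deterministic block codes of length $k$ and a schedule selecting one code per block. Encoder $i$ reads only $x^i$, and every block of $z$ is decoded correctly.

The schedule depends on $z$, as do the block rates in [12]. It takes $O(\log k)$ bits per block to specify, so the converse (a) also applies to the codes in (c).

**Theorem 2.**

**(a)** Always $e\,\mathcal P(z)\subseteq\mathcal R(z)\subseteq\mathcal P(z)$. No constant smaller than $e$ works for all $m$.

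**(b)** For $m=2$ the best constant is $4/3$. It is attained by a binary pair with $\rho(x,y)=\rho(y)=1$ and $\rho(x|y)=\frac12$.

**(c)** For some binary pair, $\mathcal R(z)=\{R\ge0:R_1\ge e^{-\min(R_2,1)}\}$. Hence finitely many linear inequalities cannot describe the region in general.

**(d)** If the limits superior defining $\Phi_k(\mathbf 1_S)$ are limits for all $k$ and $S$, then $\mathcal R(z)=\mathcal P(z)$.

Next we consider schemes that know nothing about $z$. A *causal protocol* has a block length and works in rounds. In round $j$ the decoder adaptively requests finitely many bits from encoders of its choice, then outputs an estimate of $z[j]$. Encoder $i$ knows $x^i$ up to the end of block $j$. All parties have unlimited memory, share randomness independent of $z$, and may see all bits sent so far.

A sequence of protocols $\Pi_\nu$ is *universal* if there are $\epsilon_\nu\to0$ such that, for every $z$, the errors of $\Pi_\nu$ almost surely have upper density at most $\epsilon_\nu$. Define

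$$U(z)=\limsup_\nu\ \mathbb E\max_i\,(\text{rate of encoder }i\text{ under }\Pi_\nu),$$

$$\sigma(z)=\min\{r:(r,\dots,r)\in\mathcal R(z)\},\qquad \Lambda_m=1+\tfrac12+\dots+\tfrac1m .$$

**Theorem 3.** Some universal sequence, with feedback rate tending to zero, has $U(z)\le\Lambda_m\sigma(z)$ for every $z$. For every universal sequence on binary sources and every $c<\Lambda_m$, some $z$ has $U(z)>c\,\sigma(z)$.

Finally we remove the schedule. Let $r^*(x|y)$ be the infimum of the numbers $r$ with the following property. For every $\epsilon>0$ there is a deterministic, time-invariant finite-state encoder that reads only $x$ and has rate at most $r+\epsilon$. Moreover, for arbitrarily large $k$, a fixed function of its initial state, output, final state and the $y$-block reproduces the $k$-blocks of $x$ with upper error density at most $\epsilon$.

For a graph $\Gamma$, let $\alpha(\Gamma^k)$ be the independence number of its $k$-th strong power. Its Shannon capacity is $\Theta=\sup_k\alpha(\Gamma^k)^{1/k}=\lim_k\alpha(\Gamma^k)^{1/k}$.

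**Theorem 4.** Let $\Gamma$ be a vertex-transitive graph with vertex set $\mathcal X$ and nonempty edge set $\mathcal Y$. There is a pair $(x,y)$ over $\mathcal X\times\mathcal Y$ with

$$(1,\log|\mathcal Y|)\in\mathcal R(x,y)\qquad\text{and}\qquad r^*(x|y)=\log(|\mathcal X|/\Theta).$$

For the complete graph $r^*=\log|\mathcal X|$, although $\rho(x|y)\le1$. For the 5-cycle $r^*=\frac12\log5$, by [11].

## 3. Comparing costs

A cost of order $k$ has *slack* $\delta\ge0$ if

$$\sum_{a_S}2^{-c(S,a)}\le2^{\delta k}\qquad\text{for every }S\text{ and every }a_{S^c}.$$

We use two known facts, both uniform in $a\in\mathcal Z^k$; see also [12, §2.4].

- The number of phrases is $O(k/\log k)$, so $C=O(k)$ [20].
- Given $a_{S^c}$, the conditional LZ code describes $a_S$ losslessly in at most $C(S,a)+o(k)$ bits [16, 19, 20].

A one-to-one code has at most $2^L$ words of length $L$, and here only $O(k)$ lengths occur. Hence $C$ on $k$-blocks has slack $\eta_k\to0$.

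The first lemma is a form of Ziv's inequality.

**Lemma 1.** Let $c$ have order $\ell$ and slack $\delta$; the value $+\infty$ is allowed. Lay a grid of consecutive $\ell$-blocks, in any phase, over $a\in\mathcal Z^k$. Then

$$C(S,a)\le\sum_b c(S,b)+\delta k+o(k),$$

where $b$ runs over the grid blocks inside $a$. The $o(k)$ term depends only on $\ell$ and $\mathcal Z$.

*Proof.* Give a phrase $v$ the weight

$$\omega(v)=|\mathcal Z|^{-2\ell}\prod_{b\text{ inside }v}2^{-c(S,b)-\delta\ell}.$$

Fewer than $2\ell$ letters of $v$ lie outside these blocks. So if we fix the projection $w$ and the starting position modulo $\ell$, the weights of all possible words sum to at most 1.

The phrases are distinct, so the $p_w$ phrases with projection $w$ have total weight at most $\ell$. By the AM–GM inequality, their values of $-\log\omega$ sum to at least $p_w\log(p_w/\ell)$. Summing over $w$ gives the claim with error $p(\log\ell+2\ell\zeta)=o(k)$. ∎

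**Lemma 2.** The functions $\Phi_k$ converge uniformly on $[0,1]^m$. On this cube, $\Phi\le\Phi[c]+\delta$ for every finite cost $c$ with slack $\delta$.

*Proof.* Let $c$ have order $\ell$. Apply Lemma 1 to each $k$-block of $z$, using the $\ell$-blocks of $z$ as the grid. Except for $O(1)$ blocks near the times $t_in$, an $\ell$-block is assigned the same set of sources as the $k$-block containing it. Therefore

$$\limsup_k\Phi_k(t)\le\Phi[c](t)+\delta .$$

In particular $\limsup_k\Phi_k\le\Phi_\ell+\eta_\ell$ for every $\ell$, so the limit exists. Since $C=O(k)$, the $\Phi_k$ have a common Lipschitz constant, and the convergence is uniform. ∎

We also need a supermodular substitute for $C$. Let $\ell$ divide $k$. For disjoint $S,T$, let $H_a(S|T)$ be $k/\ell$ times the conditional entropy of the $S$-part given the $T$-part, under the empirical distribution of the $k/\ell$ sub-blocks of $a$. Put

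$$g(S,a)=H_a(S|S^c),\qquad g_j=g(\cdot,z[j]),\qquad Q=(k+1)^{|\mathcal Z|^\ell}.$$

Entropy is monotone and submodular, so $g(\cdot,a)$ is nondecreasing and supermodular. Also $0\le g\le k\zeta$.

There are at most $Q$ joint types, and a conditional type class has at most $2^{H_a(S|T)}$ elements [6]. Hence, for fixed $a_T$,

$$\sum_{a_S}2^{-H_a(S|T)}\le Q,\qquad\#\{a_S:H_a(S|T)\le L\}\le Q2^L.\tag{3}$$

Gibbs' inequality gives $g(S,a)\le\sum_bC(S,b)+k\eta_\ell$, where $b$ runs over the sub-blocks. Together with (3) and Lemma 2, this yields

$$\Phi-\frac{\log Q}{k}\ \le\ \Phi[g]\ \le\ \Phi_\ell+\eta_\ell\qquad\text{on }[0,1]^m.\tag{4}$$

Thus $\Phi[g]\to\Phi$ uniformly when $\ell\to\infty$ and $k$ grows fast enough.

## 4. The converse: Theorem 1(a)

Given an $\epsilon$-description, define for nonempty $S$

$$c(S,a)=\min_{w,(u_i)}\Big\{(1+\epsilon)\sum_{i\in S}|u_i|+\epsilon^{-1/2}\,d\big(a_S,\psi_S(w,(u_i)_{i\in S},a_{S^c})\big)\Big\},$$

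where $d$ is Hamming distance. Summing over hints, strings and error patterns gives

$$\sum_{a_S}2^{-c(S,a)}\le2^{\epsilon k}\,(1-2^{-\epsilon})^{-m}\,\big(1+|\mathcal Z|2^{-1/\sqrt\epsilon}\big)^k .$$

Since $k\ge1/\epsilon$, the cost $c$ has slack

$$\delta(\epsilon)=\epsilon-m\epsilon\log(1-2^{-\epsilon})+\log\big(1+|\mathcal Z|2^{-1/\sqrt\epsilon}\big),$$

which tends to 0 with $\epsilon$.

Now bound each minimum by its value at the actual hint and outputs. In the sum defining $\Phi[c](t)$, encoder $i$ is charged only for its bits up to time $t_in$. The errors total at most $2^m\epsilon n+o(n)$. By Lemma 2,

$$\Phi(t)\le(1+\epsilon)\sum_it_i(R_i+\epsilon)+2^m\sqrt\epsilon+\delta(\epsilon).$$

Let $\epsilon\to0$. ∎

## 5. Achievability: Theorem 1(b) and (c)

### Allocating rates over time

We use two classical facts about set functions on a finite set that vanish at $\emptyset$.

- **Sandwich theorem** (Frank [10]). If $G$ is supermodular, $F$ is submodular and $G\le F$, then some vector $r$ satisfies $G(A)\le r(A)\le F(A)$ for all $A$.
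- **Corners** (Edmonds [9]). Let $G$ be supermodular. The *corner* of an ordering of the ground set is the vector $v$ with $v(A)=G(A)$ for every final segment $A$. A vector $r$ satisfies $r(S)\ge G(S)$ for all $S$ if and only if it dominates a convex combination of corners.

The corner of $g(\cdot,a)$ has coordinates $H_a(\{i\}|T_i)$, where $T_i$ is the set of predecessors of $i$.

**Lemma 3.** Let $G_1,G_2,\dots$ be nondecreasing supermodular functions on the subsets of $[m]$, vanishing at $\emptyset$. Let $B_1,\dots,B_m$ be nondecreasing functions on $\{0,1,2,\dots\}$ with $B_i(0)=0$. Suppose that

$$\sum_jG_j(\{i:j\le n_i\})\le\sum_iB_i(n_i)\qquad\text{for all integers }n_1,\dots,n_m\ge0 .\tag{5}$$

Then there are convex combinations $r_j=(r_{1j},\dots,r_{mj})$ of the corners of $G_j$ such that $\sum_{j\le n}r_{ij}\le B_i(n)$ for all $i$ and $n$.

*Proof.* Fix $N$. For $A\subseteq[m]\times[N]$, let $n_i(A)$ be the largest $j$ with $(i,j)\in A$, or 0 if there is none. Put

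$$G(A)=\sum_jG_j(\{i:(i,j)\in A\}),\qquad F(A)=\sum_iB_i(n_i(A)).$$

The function $G$ is supermodular. The function $F$ is submodular, because $n_i(A\cup A')$ is the maximum of $n_i(A)$ and $n_i(A')$, while $n_i(A\cap A')$ is at most their minimum. Monotonicity and (5) give $G\le F$.

The sandwich theorem now gives numbers $r_{ij}$ with

$$\sum_{i\in S}r_{ij}\ge G_j(S),\qquad\sum_{j\le n}r_{ij}\le B_i(n)\qquad(j,n\le N).$$

In particular $0\le r_{ij}\le B_i(j)$. A diagonal subsequence as $N\to\infty$ gives a solution for all $j$ and $n$. Finally, decrease each $r_j$ to a convex combination of corners. ∎

Let $R$ satisfy the inequalities in (2), and fix $\epsilon>0$. Choose $\ell$ with $\Phi_\ell+\eta_\ell\le\Phi+\epsilon/2$ on the cube, and let $k$ be a large multiple of $\ell$. By (4), $\Phi[g](t)\le t\cdot R+\epsilon/2$.

We claim that for some finite $M\ge0$,

$$\sum_jg_j(\{i:j\le n_i\})\le k\sum_in_i(R_i+\epsilon)+M\qquad\text{for all }n_1,\dots,n_m.$$

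Otherwise the inequality with $M=0$ fails along a sequence of vectors with $N=\max_in_i\to\infty$. Pass to a subsequence on which $n_i/N\to t_i$. Then $\max_it_i=1$, so $\Phi[g](t)\ge t\cdot R+\epsilon$, a contradiction.

Hence (5) holds with $G_j=g_j$ and

$$B_i(n)=kn(R_i+\epsilon)+M\qquad(n\ge1).\tag{6}$$

Since $\epsilon$ is arbitrary, it suffices to attain the rates $R_i+2\epsilon$.

### Proof of (c)

We reduce random binning to a small library, in the manner of Ahlswede [1] and Newman [14].

Let $\kappa=\lceil\log Q\rceil+m+1$ and $L=\lceil k\zeta\rceil+\kappa$. For $q\in\{0,\dots,L\}^m$, call a block $a$ *$q$-admissible* if $q(S)\ge g(S,a)+\kappa$ for all nonempty $S$.

Given maps $\phi_i:\mathcal X_i^k\to\{0,1\}^L$, define the code $(\phi,q)$ as follows. Encoder $i$ sends the first $q_i$ bits of $\phi_i(a_i)$. The decoder outputs the $q$-admissible block consistent with the messages, if there is exactly one.

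Fix a $q$-admissible $a$, and choose $\phi$ uniformly at random. By (3), at most $Q2^{q(S)-\kappa}$ admissible blocks differ from $a$ in exactly the sources $S$. Each gives the same messages as $a$ with probability $2^{-q(S)}$. So decoding fails with probability at most $2^mQ2^{-\kappa}\le\frac12$.

Draw $D=O(k)$ independent tuples $\phi$, where $2^D>|\mathcal Z|^k(L+1)^m$. By the union bound, there is an outcome in which every admissible pair $(a,q)$ is decoded correctly by at least one tuple. Fix that outcome. The library has $D(L+1)^m=O(k^{m+1})$ codes.

Take $r_{ij}$ from Lemma 3 with the budgets (6), and put $q_{ij}=\lceil r_{ij}\rceil+\kappa\le L$. Then $z[j]$ is $q_j$-admissible, so we can schedule a code that decodes it correctly. The rates are at most $R_i+\epsilon+(\kappa+1)/k$, and $\kappa=O(\log k)$. ∎

### Proof of (b)

The tables are indexed by an ordering of $[m]$. Each encoder stores the part of the current $k$-block of $z$ read so far, and the orderings in force at those letters.

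At the end of a block $a$, encoder $i$ describes $a_i$ given $a_{T_i}$ by a prefix code of length at most $H_a(\{i\}|T_i)+\log Q+1$. Such a code exists by (3). If the ordering changed during the block, it sends $a_i$ uncoded instead. The state and output sets do not depend on $K$.

This system is 0-lossy. Partial blocks at the ends of a window are stored in the boundary states. Treat the stretches of constant ordering from left to right, and within each stretch recover the sources of $S$ in that order. The predecessors of each source are then either side information or already decoded.

Let $K\ge k$, and let $G_J$ be the sum of the $g_j$ over the blocks that end in period $J$. These functions satisfy (5) with the budgets $J\mapsto B_i(\lfloor JK/k\rfloor)$. So Lemma 3 gives a probability distribution on orderings for each period.

Draw the orderings independently from these distributions. The corners of $G_J$ are bounded uniformly in $J$. By the strong law of large numbers, for some outcome the sums of the first $N$ chosen corners differ from their means by $o(N)$. A corner of $G_J$ is the sum of the corresponding corners of the $g_j$. The rates are therefore at most

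$$R_i+\epsilon+(\log Q+1)/k+O(k/K).$$

Take $k$ large, and then $K$ large. This completes the proof of Theorem 1. ∎

**Remark.** Suppose that rates are measured only at one large horizon of $N$ blocks, known in advance. Then every $R\in\mathcal P(z)$ is attainable: apply Lemma 3 with $G_j=0$ for $j>N$ and $B_i(n)=kN(R_i+\epsilon)$ for $n\ge1$. Thus (1) is achievable when the schedule may depend on the horizon.

## 6. Proof of Theorem 2

### The inclusions and part (d)

Taking $t=\mathbf 1_S$ in (2) gives $\mathcal R\subseteq\mathcal P$. Now let $R\in\mathcal P$.

For (d), sort $t_1\ge\dots\ge t_m\ge t_{m+1}=0$. When the limits exist,

$$\Phi(t)=\sum_l(t_l-t_{l+1})\rho([l])\le\sum_l(t_l-t_{l+1})R([l])=t\cdot R .$$

In general, let $0=\tau_0<\tau_1<\dots<\tau_q$ with $\tau_q\ge\max_it_i$. Between times $\tau_pn$ and $\tau_{p+1}n$, the sets in the definition of $\Phi[g](t)$ lie in $A_p=\{i:t_i>\tau_p\}$. Since $g$ is nonnegative and nondecreasing, these blocks contribute at most the sum of $g_j(A_p)$ over all blocks up to time $\tau_{p+1}n$. Passing to the limit with (4), we get

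$$\Phi(t)\le\sum_{p<q}\tau_{p+1}\rho(A_p)\le\sum_{p<q}\tau_{p+1}R(A_p).\tag{7}$$

We use a randomly shifted geometric grid, as in online bidding [5]. Let $\xi$ be uniform on $[0,1]$. Take the points $0$ and $e^{p+\xi}$ for integers $|p|\le N$, let $N\to\infty$, and average over $\xi$:

$$\Phi(t)\le e\sum_iR_i\ \mathbb E\sum_{p\in\mathbb Z}e^{p+\xi}\,\mathbf 1\{e^{p+\xi}<t_i\}=e\sum_iR_i\int_{-\infty}^{\ln t_i}e^s\,ds=e\,t\cdot R .$$

Hence $eR\in\mathcal R$.

For $m=2$, it suffices by symmetry and homogeneity to consider $t=(1,\tau)$ with $0<\tau<1$. Write $R=s\,(a,1-a)$ with $s\ge0$ and $0\le a\le1$. The grids $\{0,1\}$ and $\{0,\tau,1\}$ in (7) give $\Phi(t)\le s$ and $\Phi(t)\le s(\tau+a)$. Average these two bounds with weights proportional to $a^2$ and $1-a$:

$$\Phi(t)\le s\,\frac{a+(1-a)\tau}{1-a+a^2}\le\frac43\,t\cdot R .$$

### Constructing examples

A *pattern* is a family $\theta(u)$, $u>0$, of distributions on $\mathcal Z$. It must consist of finitely many uniformly continuous pieces, and equal a fixed $\theta_0$ outside a compact interval $I\subset(0,\infty)$. Let $h_u(S)=H(X_S|X_{S^c})$ under $\theta(u)$.

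**Lemma 4.** For every pattern there is a sequence $z$ such that, for all $t$,

$$\Phi(t)=\sup_{v>0}F_t(v),\qquad F_t(v)=\frac1v\int_0^\infty h_u(\{i:u\le t_iv\})\,du .$$

*Proof.* Use only $s$ so large that the intervals $s!\cdot I$ are disjoint. Draw the letters independently. Letter $n$ has distribution $\theta(n/s!)$ if $n\in s!\cdot I$, and $\theta_0$ otherwise. We show that almost every outcome works.

For a block $a$ of $k$ i.i.d. letters, $\mathbb E\,C(S,a)=kH(X_S|X_{S^c})+o(k)$, uniformly in their distribution. The lower bound follows from the slack $\eta_k$ and Gibbs' inequality. The upper bound is Lemma 1 with $\ell=1$ and $c$ equal to minus the logarithm of the conditional probability.

Fix $k$. Outside a set of $j$ of density zero, block $j$ is within $o(1)$ in total variation of an i.i.d. block as $j\to\infty$. By the strong law, almost surely for all $k$ and $S$, the sum $\sum_{j\le N}C(S,z[j])$ differs from its mean by $o(N)$. The sum defining $\Phi_k(t)$ splits into at most $m$ ranges with constant $S$. Consequently

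$$\Phi(t)=\limsup_n\frac1n\sum_p h^{(p)}(\{i:p\le t_in\}),\tag{8}$$

where $h^{(p)}$ is the conditional entropy function of letter $p$.

Every sequence $n\to\infty$ has a subsequence of one of two kinds.

- For suitable $s=s(n)$, the ratio $n/s!$ tends to some $v\in(0,\infty)$. Earlier special intervals then have total length $o(n)$, and later ones lie beyond the horizon. So the average in (8) tends to $F_t(v)$. Every $v$ arises in this way.
- We have $\min_s|\ln(n/s!)|\to\infty$. Then all but $o(n)$ of the relevant letters have distribution $\theta_0$. The average tends to the value that $F_t(v)$ takes for all small $v$.

This proves the formula. ∎

### Sharpness of 4/3

Outside $[1,2]$, let $x=y$ be a fair bit. On $[1,2]$, let $x$ be a fair bit and let $y=0$. Lemma 4 gives

$$\rho(x,y)=1,\qquad\rho(x|y)=\tfrac12,\qquad\rho(y|x)=0,\qquad\Phi(2,1)\ge F_{(2,1)}(1)=2 .$$

The same almost sure calculation for $y$ alone gives $\rho(y)=1$. Thus $(\frac12,\frac12)\in\mathcal P$, whereas $(\frac c2,\frac c2)\in\mathcal R$ requires $c\ge\frac43$. This proves (b).

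### A curved boundary

Outside $[1,e]$, let $x=y$ be a fair bit. On $[1,e]$, let $y=0$ and let $x$ be a bit of entropy $1/u$.

Taking $v=1$ in Lemma 4 gives $\Phi(e,0)\ge1$, and $\Phi(w,1)\ge1+\ln w$ for $1\le w\le e$. So every $R\in\mathcal R$ satisfies $R_1\ge1/e$ and $wR_1+R_2\ge1+\ln w$. If $R_2\le1$, the choice $w=e^{R_2}$ gives $R_1\ge e^{-R_2}$.

Conversely, let $R=(e^{-r},r)$ with $0\le r\le1$. Put $(f_1(u),f_2(u))=(1/u,0)$ on $[1,e]$ and $(1-r,r)$ elsewhere. Then $h_u(S)\le\sum_{i\in S}f_i(u)$. Also $\int_0^wf_i\le wR_i$ for all $w$, because $1-r\le e^{-r}$ and $1-r+\ln w\le we^{-r}$. Hence

$$F_t(v)\le\frac1v\sum_i\int_0^{t_iv}f_i(u)\,du\le t\cdot R,$$

so $R\in\mathcal R$. Since $\mathcal R$ is closed upwards, this proves (c).

### Sharpness of $e$

Fix $\lambda>1$ and let $I_l=(\lambda^{-l-1},\lambda^{-l}]$ for $1\le l\le m$. On $I_l$, let the sources $1,\dots,l$ equal one common bit of entropy $\gamma/|I_l|$. Here $\gamma>0$ is small enough that these entropies are at most 1. All other source letters are 0.

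For $t_l=\lambda^{-l}$ we have $\Phi(t)\ge F_t(1)=m\gamma$.

If $1\notin S$, then $\rho(S)=0$. Otherwise let $l$ be maximal with $[l]\subseteq S$. Only $I_1,\dots,I_l$ contribute to $\rho(S)$, and the supremum in Lemma 4 is attained at an endpoint of one of them. Since $d\lambda^{-d}\le1/(e\ln\lambda)$ for $d>0$,

$$\rho(S)=\max_{p\le l}\gamma(l-p+1)\lambda^p\le\mu\lambda^l,\qquad\text{where }\mu=\frac{\gamma\lambda}{e\ln\lambda}.$$

So the vector defined by $R([l])=\mu\lambda^l$, $1\le l\le m$, lies in $\mathcal P$. It has $t\cdot R=\mu\,(1+(m-1)(1-1/\lambda))$. If $cR\in\mathcal R$, then

$$c\ge\frac{m\,e\ln\lambda}{\lambda+(m-1)(\lambda-1)}.$$

Let $m\to\infty$ and then $\lambda\downarrow1$. The right side tends to $e$. This completes the proof of Theorem 2. ∎

## 7. Proof of Theorem 3

The upper bound combines incremental hashing [7, 12] with greedy load balancing. The level argument and the nested-set adversary come from online load balancing [2]; see [3] for recent results that include polymatroid requests. The new point here is the coding theorem.

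### Upper bound

Fix $\ell$, a large multiple $k$ of $\ell$, and $\kappa=\lceil\sqrt k\,\rceil$. Let $L_i(j)$ be the number of bits sent by encoder $i$ in the first $j$ rounds.

In round $j$, the decoder treats the encoders in increasing order of $L_i(j-1)$. Encoder $i$ sends a fresh, uniformly random hash of its block, in packets of $\kappa$ bits. After $b$ bits, the decoder looks for a block that matches the hash and satisfies

$$H(\{i\}|T_i)\le b-\kappa,$$

where $H$ is computed from the candidate and the already decoded blocks of the predecessors. It accepts the first such block it finds and turns to the next encoder. The feedback only names the sender of the next packet, so it uses $O(\sqrt k)$ bits per round.

The true block always matches the hash. So no encoder sends more than $B=k\zeta+2\kappa$ bits in a round. In a round without errors, the members of any final segment $A$ of the order send at most $g_j(A)+2m\kappa$ bits in total.

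By (3), when the predecessors are correct, each test accepts a wrong block with probability at most $Q2^{-\kappa}$. Given the past, a round therefore contains an error with probability at most $mBQ2^{-\kappa}$. Choose $k$ so that this number and $\kappa/k$ are at most $1/\ell$. By the martingale strong law, erroneous rounds almost surely have upper density at most $1/\ell$. So these protocols, indexed by $\ell$, form a universal sequence.

Put $\omega_j=2m\kappa$ in correct rounds and $\omega_j=mB$ otherwise. Almost surely, $\limsup_N(Nk)^{-1}\sum_{j\le N}\omega_j=O(1/\ell)$.

Fix $N$ and a level $\tau\ge0$, and let $A=\{i:L_i(N)>\tau\}$. For $j\le N$, the set $A_j=\{i:L_i(j-1)>\tau\}$ is a final segment in round $j$, and $A_j\subseteq A$. Each encoder crosses the level at most once, overshooting by at most $B$. Hence

$$\sum_i(L_i(N)-\tau)_+\le mB+\sum_{j\le N}\big(g_j(A)+\omega_j\big).$$

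The left side vanishes when $A$ is empty. So in all cases it is at most $|A|D_N$, where

$$D_N=mB+\sum_{j\le N}\omega_j+\max_{S\ne\emptyset}\frac1{|S|}\sum_{j\le N}g_j(S).$$

Sort the final loads as $L_1\ge\dots\ge L_m$, and let $\bar L_l$ be the mean of the first $l$. The level $\tau=0$ gives $\bar L_m\le D_N$. The level $\tau=L_{l+1}$ gives $\bar L_l-L_{l+1}\le D_N$, that is,

$$\bar L_l-\bar L_{l+1}\le\frac{D_N}{l+1}.$$

Summing gives $L_1\le\Lambda_mD_N$. Divide by $Nk$, let $N\to\infty$ and then $\ell\to\infty$, and use (4):

$$U(z)\le\Lambda_m\max_{S\ne\emptyset}\frac{\rho(S)}{|S|}\le\Lambda_m\sigma(z).$$

### Lower bound

Let $\beta$ be the reciprocal of a positive integer. We construct a random $z$.

For each large $s$, stage $s$ starts just after time $s!$. It has $m$ consecutive phases of length $n_s=\beta\,s!$, numbered $p=m,m-1,\dots,1$. Independently for each stage, choose a uniformly random chain

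$$[m]=A_m\supset\dots\supset A_1=\{i^*\}\supset A_0=\emptyset,\qquad|A_p|=p .$$

In phase $p$, the sources in $A_p$ equal one common string of fresh fair bits. All other source letters are 0.

*Every outcome has $\sigma(z)\le\beta$.* Let the member of $A_p\setminus A_{p-1}$ send phase $p$ uncoded, with a hint naming $A_p$ and the sender. Each encoder sends $n_s$ bits per stage, so its rate is at most $\beta$. For large block lengths this is an $\epsilon$-description, and Theorem 1 applies.

Now fix $\Pi_\nu$; we may assume $\epsilon_\nu>0$. Put $d=\sqrt{\epsilon_\nu}$ and $\delta_\nu=2h_2(d)$, where $h_2$ is binary entropy. Take $\nu$ so large that $d<\frac12$ and $d\beta>\epsilon_\nu(1+m\beta)$. For large $s$, the phases are unions of rounds. With probability tending to 1 as $s\to\infty$, each phase of stage $s$ has at most $dn_s$ errors.

Condition on the shared randomness, on everything before phase $p$, and on $A_p$. The encoders outside $A_p$ can then be simulated. So the decoder's output in this phase is a function of the string of bits sent by the members of $A_p$. The probability that this string has length at most $(1-\delta_\nu)n_s$, while the phase has at most $dn_s$ errors, is therefore at most

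$$2^{(1-\delta_\nu)n_s+1}\,2^{h_2(d)n_s}\,2^{-n_s}\to0 .$$

Let $Y_{p,i}$ be the number of bits sent by encoder $i$ in phase $p$, divided by $n_s$ and truncated at 1. We have shown that

$$\mathbb E\sum_{i\in A_p}Y_{p,i}\ge1-\delta_\nu-o(1).$$

Given $A_p$ and everything up to the end of phase $p$, the index $i^*$ is uniform on $A_p$. Hence the variable $W_s=\sum_pY_{p,i^*}\in[0,m]$ satisfies $\liminf_s\mathbb EW_s\ge(1-\delta_\nu)\Lambda_m$.

Stage $s$ ends at time $(1+m\beta)s!$. So the largest rate is at least $\frac{\beta}{1+m\beta}\limsup_sW_s$.

Put $V_\nu(z)=\mathbb E[\limsup_sW_s\mid z]\in[0,m]$. Applying the reverse Fatou lemma first in $s$ and then in $\nu$ gives $\mathbb E\limsup_\nu V_\nu\ge\Lambda_m$. So some outcome $z$ satisfies

$$U(z)\ge\frac{\beta\Lambda_m}{1+m\beta}\qquad\text{and}\qquad\sigma(z)\le\beta .$$

Taking $\beta$ small completes the proof. ∎

## 8. Proof of Theorem 4

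We use only letters $(x_n,y_n)$ in which the vertex $x_n$ lies on the edge $y_n$; call these *legal*. For any legal pair, $R=(1,\log|\mathcal Y|)$ satisfies $g_j(S)\le kR(S)$ for all $S$. So $R\in\mathcal R$ by (4) and Theorem 1.

**Upper bound.** This is Witsenhausen's colouring code [17]. The graph $\Gamma^k$ is vertex-transitive. So $O(k)\,|\mathcal X|^k/\alpha(\Gamma^k)$ random automorphic images of a maximum independent set cover it with positive probability. The encoder sends the index of an image containing its block. Two distinct words compatible with the same $y$-block are adjacent, so decoding is exact. Letting $k\to\infty$ gives $r^*\le\log(|\mathcal X|/\Theta)$ for every legal pair.

**Lower bound.** Consider a *test* consisting of an encoder with $q$ states, a window length $k$, a decoding function, and a rational $\delta>0$. Let $V$ be the size of a Hamming ball of radius $2\delta k$ in $\mathcal X^k$, and put

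$$L=k\log(|\mathcal X|/\Theta)-\log(2qV).$$

*Claim.* From every state, some legal $k$-block either produces at least $L$ bits or is decoded with more than $\delta k$ errors.

Suppose not; then $L>0$. Partition $\mathcal X^k$ by output and final state. There are fewer than $q2^{L+1}$ classes. Two adjacent words are compatible with a common $y$-block. If they lie in the same class, they receive the same estimate for that $y$-block, so their distance is at most $2\delta k$.

Each class therefore induces a subgraph of maximum degree less than $V$, and so has at most $V\alpha(\Gamma^k)\le V\Theta^k$ elements. This gives

$$|\mathcal X|^k<q2^{L+1}V\Theta^k=|\mathcal X|^k,$$

a contradiction. The claim follows.

There are countably many tests. Assign a test with $k\le s$ to each interval $(s!,(s+1)!]$, using every test infinitely often. Construct $(x,y)$ from left to right. On each interval, choose every $k$-block by the claim, applied to the current state of the assigned encoder.

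Suppose an encoder has rate at most $r+\epsilon$, and upper error density at most $\epsilon<\delta$ with some window length $k$ and decoding function. Look at the ends of the intervals assigned to this test. The earlier intervals have negligible total length. At most a fraction $\epsilon/\delta+o(1)$ of the blocks have more than $\delta k$ errors, and the others produce at least $L$ bits. Hence

$$r+\epsilon\ge(1-\epsilon/\delta)\,L/k .$$

For small $\delta$ we have $\log V\le k\,(h_2(2\delta)+2\delta\log|\mathcal X|)$. Let $k\to\infty$, then $\epsilon\to0$, then $\delta\to0$. We obtain $r\ge\log(|\mathcal X|/\Theta)$. ∎
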